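\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SpO}{\mathrm{SpO}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\AO}{\mathrm{AO}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\frac12}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
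\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{On the contact geometry of the supercircle $\rS^{1|N}$: the Cartan formula and the first cohomology for arbitrary $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the supergroup $K(N)$ of contactomorphisms of a supercircle of dimension $1|N$, for every $N$. The Cartan formula for the even super cross-ratio, so far available for $N\leq2$, is shown to hold in general. It yields an explicit Schwarzian cocycle, with values in the quadratic differentials having a simple pole along the contact distribution. A local diffeomorphism which preserves the even cross-ratio is always an orthosymplectic homography.

We then classify the $1$-cocycles of $K(N)$, without assuming that they are local. For $N\neq2,4$, every cocycle with values in a natural bundle is differential. For $N=2$ and $N=4$ there is exactly one nonlocal cocycle, given on $\rS^{1|N}$ by a winding number and by a Calabi-type homomorphism respectively. Together with the Euclidean, affine and projective cocycles, it exhausts the first cohomology of $K(N)$ with coefficients in irreducible tensor modules. In particular, the pole of the Schwarzian cannot be removed when $N\geq3$.
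\end{abstract}

\noindent\textbf{Keywords}: Supercircle, Contactomorphisms, Cross-ratio, Schwarzian derivative, Group cohomology

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A diffeomorphism $f$ of the circle distorts distances, ratios of distances, and cross-ratios. These distortions are measured by $\log f'$, by $d\log f'$, and by the Schwarzian derivative. The three cocycles so obtained account for the whole first cohomology of the diffeomorphism group with coefficients in tensor densities \cite{Fuk,OT}. The aim of this article is to establish the counterpart of this picture on supercircles of arbitrary odd dimension~$N$.

The program is due to Michel and Duval \cite{MD}. For points $t_i=(x_i,\xi_i)$ of $\bbR^{1|N}$, they consider the even Euclidean, affine and projective invariants
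\begin{equation}\label{invariants}
[t_1,t_2]=x_2-x_1-\xi_2\cdot\xi_1,\qquad
\frac{[t_1,t_3]}{[t_1,t_2]},\qquad
[t_1,t_2,t_3,t_4]=\frac{[t_1,t_3][t_2,t_4]}{[t_2,t_3][t_1,t_4]}.
\end{equation}
For $N=1,2$ they show that these functions determine their groups among contactomorphisms, and they derive the Schwarzians of Friedan \cite{Fri}, Cohn \cite{Coh} and Radul \cite{Rad} by expanding the cross-ratio of four nearby points. For $N=1$ they compute the first cohomology of the group $K(N)$ of contactomorphisms with coefficients in densities, $1$-forms and quadratic differentials. For $N\geq3$ their expansion meets a cubic term which is not a multiple of $[t_1,t_2]$, and the groups preserving the even invariants are left undetermined \cite[Remarks 6.4 and 6.6]{MD}. The cohomology is left open already for $N=2$ \cite[Section 7]{MD}.

Schwarzians for larger $N$ have been obtained by other methods. Schoutens \cite{Sch} treated $N\leq4$. Kozyrev and Krivonos \cite{KK1} found, for every $N$, an antisymmetric tensor of rank three which is invariant under $\SpO(2|N)$ and determines all the Maurer--Cartan forms of their nonlinear realization. On ordinary contact manifolds, the analogous object is the contact Schwarzian of Sato and Fox \cite{Fox}. As for cohomology, the Lie superalgebra of $K(1)$ is treated in \cite{AB}. For polynomial contact fields on $\bbR^{1|N}$, the \emph{differential} first cohomology with coefficients in operators on densities is computed in \cite{BBO}. Group cocycles with such coefficients are constructed in \cite{AH} for $N=3$, and \cite{Bas} deals with the finite-dimensional orthosymplectic subgroup. We are not aware of a classification of the cocycles of $K(N)$ itself for any $N\geq2$.

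Our first goal is the Cartan formula. We show that the cubic term just mentioned contributes at the same order as the other terms, and that for all $N$
\begin{equation}\label{Cartan}
\frac{\Phi^*[t_1,t_2,t_3,t_4]}{[t_1,t_2,t_3,t_4]}-1=\ve^2\,\cS(\Phi)(v)+O(\ve^3).
\end{equation}
Here the $t_i$ are points at parameter distance $\ve$ on a curve of velocity $v$, and $\cS(\Phi)$ is a cubic differential divided by the contact form. Its polar part turns out to be the tensor of Kozyrev and Krivonos. We deduce that each function in \eqref{invariants} determines its group, even among diffeomorphisms not assumed to be contact.

Our second, and main, goal is the first cohomology of $K(N)$. We determine it for every $N$, on the untwisted and on the M\"obius supercircle, with coefficients in every irreducible tensor module. The answer consists of three classes, one for each geometry, and of a fourth class when $N=2$ or $N=4$. The fourth class is not local, so it cannot be seen with differential cochains. We prove that it is the only source of nonlocality, for coefficients in any natural bundle.

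\medskip

Section \ref{Summary} fixes the notation, and Section \ref{Main} states the results. The Cartan formula is proved in Section \ref{CartanSection} and applied to the invariants in Section \ref{GroupSection}. Section \ref{NonlocalSection} constructs the nonlocal cocycles. The classification is carried out in Section \ref{CohomologySection}, and Section \ref{Conclusion} contains some closing comments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Supercircles, contactomorphisms and their modules: A summary}\label{Summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the functor of points \cite{DM}. Functions, maps and points may thus depend on parameters in an arbitrary smooth supermanifold $B$, and ``constant'' means ``depending on the parameters only''. An object without parameters is called \emph{real}. All constructions are local on $B$. We write $F\cdot G=\sum_aF^aG^a$, and repeated indices are summed unless they are said to be fixed.

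\subsection{The contact structure on $\bbR^{1|N}$}

In coordinates $t=(x,\xi^1,\dots,\xi^N)$, put $\alpha=dx+\xi\cdot d\xi$, $\beta^i=d\xi^i$ and $D_i=\partial_{\xi^i}+\xi^i\partial_x$. Then
\begin{equation}\label{DD}
D_iD_j+D_jD_i=2\delta_{ij}\partial_x,\qquad df=\alpha f'+\beta^iD_if,
\end{equation}
where $f'=\partial_xf$. A local diffeomorphism $\Phi=(\varphi,\psi)$ is a \emph{contactomorphism} if $d\varphi+\psi\cdot d\psi=E\alpha$ for a function $E=E_\Phi$ with positive reduction. Positivity is automatic if $N\geq1$. One then has \cite[Section 6]{MD}
\begin{equation}\label{contact}
D_i\varphi=\psi\cdot D_i\psi,\qquad D_i\psi\cdot D_j\psi=E\,\delta_{ij}.
\end{equation}
The matrix $O=O_\Phi$ with entries $O_{ia}=E^{-1/2}D_i\psi^a$ is therefore orthogonal, and the chain rule reads
\begin{equation}\label{chain}
\begin{gathered}
D_i(f\circ\Phi)=E^{1/2}O_{ia}\,(D_af)\circ\Phi,\\
E_{\Phi\circ\Psi}=E_\Psi\,(E_\Phi\circ\Psi),\qquad O_{\Phi\circ\Psi}=O_\Psi\,(O_\Phi\circ\Psi).
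\end{gathered}
\end{equation}
We set $\mu_i=D_iE/2E$ and
\begin{equation}\label{T}
T_{ijk}(\Phi)=E^{-1}\,D_jD_i\psi\cdot D_k\psi\qquad(i,j,k\text{ distinct}),
\end{equation}
with $T_{ijk}=0$ if two indices agree. Differentiating the second identity in \eqref{contact} shows that $T$ is totally antisymmetric, and that the expansion of $D_jD_i\psi$ in the orthogonal basis $(D_k\psi)$ is
\begin{equation}\label{DDpsi}
D_jD_i\psi=\mu_jD_i\psi-\mu_iD_j\psi+T_{ijk}D_k\psi\qquad(i\neq j).
\end{equation}

Contact vector fields have the form $X_f=f\partial_x+\half(-1)^{p(f)}(D_if)D_i$, where the function $f$, of parity $p(f)$, is the Hamiltonian \cite{GLS}. Their bracket is $[X_f,X_g]=X_{\{f,g\}}$, with $\{f,g\}=X_fg-f'g$. For monomials $\xi^I,\xi^J$ in the odd variables and functions $a,b$ of $x$, this gives
\begin{equation}\label{bracket}
\{a\xi^I,b\xi^J\}=\Big[\Big(1-\tfrac{|I|}2\Big)ab'-\Big(1-\tfrac{|J|}2\Big)a'b\Big]\xi^I\xi^J
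+\tfrac{(-1)^{|I|}}2\,ab\;\partial_{\xi^i}\xi^I\,\partial_{\xi^i}\xi^J .
\end{equation}
Along the flow of $X_f$, with $f$ even, the first-order variations of $E$ and $\psi^i$ are $f'$ and $\half D_if$.

\subsection{The orthosymplectic group}

The supergroup $\SpO(2|N)$ consists of the linear maps of $\bbR^{2|N}$ preserving the form $\omega\big((p,q,\theta),(\tilde p,\tilde q,\tilde\theta)\big)=p\tilde q-q\tilde p+\theta\cdot\tilde\theta$. With $Z_0(t)=(1,x,\xi)$ we have $[t_1,t_2]=\omega(Z_0(t_1),Z_0(t_2))$; see \cite{Man,MD}. The homography $\widehat h$ of $h\in\SpO(2|N)$ is defined by $hZ_0(t)=u(t)Z_0(\widehat h(t))$, where $u$ is an affine function of $t$. It satisfies
\begin{equation}\label{homography}
[\widehat h(t_1),\widehat h(t_2)]=\frac{[t_1,t_2]}{u(t_1)u(t_2)},\qquad E_{\widehat h}=u^{-2}.
\end{equation}
The homographies form the group $\PC(2|N)=\SpO(2|N)/\{\pm\Id\}$. We denote by $\AO(1|N)$ the subgroup where $u$ is constant, and by $\EO(1|N)$ the subgroup where $u=\pm1$. These are the images of the ortho-affine and ortho-Euclidean groups of \cite{MD}.

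\subsection{Supercircles and tensor modules}

Fix a diagonal matrix $\sigma$ with entries $\pm1$, and let $M$ be the quotient of $\bbR^{1|N}$ by
\[
\gamma(x,\xi)=(x+2\pi,\sigma\xi).
\]
The choice $\sigma=\Id$ gives $\rS^{1|N}$, and $\det\sigma=-1$ gives the M\"obius supercircle. For $\sigma=-\Id$, the homogeneous coordinates $(\cos\frac x2,2\sin\frac x2,\xi)$ identify $M$ with $\bbR P^{1|N}$. We write $K(N)$, or $K$, for the supergroup of contactomorphisms of $M$. Its elements lift to contactomorphisms of $\bbR^{1|N}$ commuting with $\gamma$. The origin is denoted by~$o$.

Let $\lambda\in\bbR$ and let $\rho_W$ be a finite-dimensional representation of $\rO(N)$ on $W$. Contactomorphisms act on $W$-valued functions by
\begin{equation}\label{tensor}
\Phi^*F=E_\Phi^{\lambda}\,\rho_W(O_\Phi)\,F\circ\Phi .
\end{equation}
The $\gamma^*$-invariant functions form the \emph{tensor module} $\cF_\lambda(W)$ of $K$. We write $\one$, $\det$ and $\Lambda^j=\Lambda^j\bbR^N$ for the usual representations. For $j\leq N$, the representation $\Lambda^j$ is absolutely irreducible, and $\Lambda^N=\det$.

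We regard $\alpha$ and the $\beta^i$ as even and odd fibre coordinates on the tangent bundle. A $k$-differential is a homogeneous polynomial of degree $k$ in these coordinates, with functions as coefficients. For $k=1,2$ we get the modules $\Omega^1$ and $\cQ$ of \cite{MD}. We shall need the larger module
\begin{equation}\label{hQ}
\hQ=\alpha^{-1}\cdot\{\text{$3$-differentials}\}\supset\cQ,
\end{equation}
which equals $\cQ$ if $N\leq2$. Since $\Phi^*\alpha=E\alpha$ and $\Phi^*\beta^a\equiv\beta^iD_i\psi^a$ modulo $\alpha$, the powers of $\alpha$ filter these modules, with successive quotients
\begin{equation}\label{quotients}
\begin{array}{lll}
\cF_{1-j/2}(\Lambda^j), & 0\leq j\leq\min(N,1), & \text{for }\Omega^1,\\[3pt]
\cF_{2-j/2}(\Lambda^j), & 0\leq j\leq\min(N,2), & \text{for }\cQ,\\[3pt]
\cF_{2-j/2}(\Lambda^j), & 0\leq j\leq\min(N,3), & \text{for }\hQ.
\end{array}
\end{equation}
Each module maps onto the quotient with the largest $j$. We call this map the \emph{leading part}.

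More generally, a \emph{natural module} $\cM$ is the space of sections of a $K$-equivariant super vector bundle of finite rank on $M$, such that, for some fixed order, the elements of $K$ having the jet of the identity at a point act trivially on the fibre there.

A \emph{cocycle} assigns to each $\Phi\in K(B)$ a $B$-family $c(\Phi)$ of sections, compatibly with changes of parameters, so that
\[
c(\Phi\circ\Psi)=\Psi^*c(\Phi)+c(\Psi).
\]
In particular, it takes smooth families to smooth families. The coboundaries are the maps $\Phi\mapsto\Phi^*s-s$, with $s$ a real section. Cocycles of both parities are allowed, and $\dim H^1$ is the total dimension. A cocycle is \emph{differential} if $c(\Phi)(t)$ depends only on a jet of fixed finite order of $\Phi$ at $t$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{Main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

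\subsection{The Schwarzian cocycle for arbitrary $N$}

The Euclidean and affine cocycles are $\cE(\Phi)=\log E_\Phi$ and $\cA(\Phi)=d\log E_\Phi$, for any $N$ \cite{MD}. To write down the projective one, let $\nabla=\alpha\partial_x+\beta^iD_i$, where $\alpha$ and the $\beta^i$ are treated as constants when $\nabla$ is iterated.

\begin{thm}\label{ThmCartan}
Let $N\geq0$. For a local contactomorphism $\Phi=(\varphi,\psi)$ of $\bbR^{1|N}$, put
\begin{equation}\label{S}
\cS(\Phi)=\frac16\left(\frac{\nabla^2E}{E}-\frac32\Big(\frac{\nabla E}{E}\Big)^2+\frac{2\,\nabla\psi\cdot\nabla^2\psi}{\alpha\,E}\right).
\end{equation}
\begin{enumerate}
\item Let $t(\ve)$ be a curve whose initial velocity $v$ has $\alpha(v)$ invertible, and let $t_i=t((i-1)\ve)$. Then the Cartan formula \eqref{Cartan} holds.
\item One has $\cS(\Phi\circ\Psi)=\Psi^*\cS(\Phi)+\cS(\Psi)$, and $\cS$ defines a cocycle $K(N)\to\hQ$.
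\item Modulo quadratic differentials, $\cS(\Phi)\equiv\frac1{3\alpha}\,\beta^i\beta^j\beta^k\,T_{ijk}(\Phi)$.
\end{enumerate}
\end{thm}

We denote by $\rA$ and $\rS$ the leading parts of $\cA$ and $\cS$. For $N\geq3$, the cocycle $\rS$ is thus proportional to $T$, with values in $\cF_{1/2}(\Lambda^3)$.

\begin{rmk}
For $N=1,2$, Equation \eqref{Cartan} is the definition of the Schwarzian in \cite{MD}, so \eqref{S} is a closed form of the cocycles found there. The tensor $T$ is not new. Up to normalization it is the Schwarzian of \cite{Sch} for $N=3$, and that of \cite[Section 5]{KK1} for general $N$. Theorem \ref{ThmCartan} shows how the cross-ratio produces it.
\end{rmk}

\subsection{The groups of the even invariants}

\begin{thm}\label{ThmGroups}
Let $\Phi$ be a diffeomorphism from a connected open subset of $\bbR^{1|N}$ onto an open subset of $\bbR^{1|N}$, orientation-preserving if $N=0$. The following are equivalent:
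\begin{enumerate}
\item[(a)] $\Phi$ preserves the even cross-ratio;
\item[(b)] $\Phi$ is a contactomorphism and $\cS(\Phi)=0$;
\item[(c)] $\Phi$ is the restriction of an element of $\PC(2|N)$.
\end{enumerate}
If $N\geq3$, they are also equivalent to:
\begin{enumerate}
\item[(d)] $\Phi$ is a contactomorphism and $T(\Phi)=0$.
\end{enumerate}
Moreover, $\Phi$ preserves the even affine invariant iff $\Phi\in\AO(1|N)$, iff $\Phi$ is contact with $\cA(\Phi)=0$ and $\cS(\Phi)=0$. It preserves the even Euclidean invariant iff $\Phi\in\EO(1|N)$, iff $\Phi$ is contact with $\cE(\Phi)=0$ and $\cS(\Phi)=0$.
\end{thm}

\begin{rmk}
For contactomorphisms and $N\leq2$ this is in \cite{MD}. For $N\geq3$, the condition $\cS(\Phi)=0$ cannot be dropped from the last two statements \cite[Remark 6.9]{MD}. The implication (d)$\Rightarrow$(c) is implicit in the Maurer--Cartan analysis of \cite{KK1}; we give a short direct proof.

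On $\bbR P^{1|N}$ one may compute $\cS$ in affine charts, and its kernel is then $\PC(2|N)$. The resulting cocycle differs from the one computed in the angular coordinate by the coboundary of the Schwarzian of the change of coordinates.
\end{rmk}

\subsection{The nonlocal cocycles}

\begin{pro}\label{ProC}
Let $N=2$ or $N=4$. For every contactomorphism $\Phi$ of $\bbR^{1|N}$ there is an even function $\Sigma=\Sigma(\Phi)$, unique up to a constant, such that
\[
\begin{array}{ll}
d\Sigma=(dO\,O^{-1})_{12} & \text{if }N=2,\\[3pt]
D_l\Sigma=T_{ijk}\ \text{ for all even permutations $(i,j,k,l)$ of $(1,2,3,4)$} & \text{if }N=4.
\end{array}
\]
The formula
\begin{equation}\label{C}
\cC(\Phi)=\begin{cases}\Sigma\circ\gamma-\Sigma&\text{if }\det\sigma=1,\\[2pt]
\half(\Sigma-\Sigma\circ\gamma)&\text{if }\det\sigma=-1,\end{cases}
\end{equation}
defines a cocycle $\cC:K(N)\to\cF_0(\det)$, which is not differential.
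\end{pro}

\begin{rmk}
On $\rS^{1|N}$ the function $\cC(\Phi)$ is constant. For $N=2$ it is $\pm2\pi$ times the winding number of $O_\Phi$. For $N=4$ it is
\begin{equation}\label{Calabi}
\cC(\Phi)=\int_0^{2\pi}(D_4T_{123})(x,0)\,dx .
\end{equation}
On the subgroup $\det O_\Phi=1$, this is a homomorphism whose derivative is half the Berezin integral of the Hamiltonian, in analogy with the Calabi homomorphism. That integral is responsible for the known non-simplicity of the contact superalgebra of $\rS^{1|4}$ \cite{GLS}. The function $\Sigma$ is in the spirit of the nonlocal $N=4$ Schwarzian of \cite{Sch}, and the identities which ensure its existence appear, in another notation, in \cite{KK2}.
\end{rmk}

\begin{thm}\label{ThmLocal}
Let $c$ be a cocycle of $K(N)$ with values in a natural module $\cM$. If $N\neq2,4$, then $c$ is differential. If $N=2$ or $4$, then
\[
c=c_0+\iota\circ\cC
\]
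for a unique differential cocycle $c_0$ and a unique equivariant bundle map $\iota:\cF_0(\det)\to\cM$.
\end{thm}

\subsection{The first cohomology of $K(N)$}

\begin{thm}\label{ThmH1}
Let $N\geq0$, and let $\sigma$ be arbitrary.
\begin{enumerate}
\item For $\lambda\in\bbR$ and $W$ irreducible, the space $H^1(K(N),\cF_\lambda(W))$ is one-dimensional if $(\lambda,W)$ occurs in the following table, and zero otherwise. The first row gives a generator.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &\cE&\rA&\rS&\cC\\ \hline
N=0&(0,\one)&(1,\one)&(2,\one)&\\
N=1&(0,\one)&(\half,\det)&(\frac32,\det)&\\
N=2&(0,\one)&(\half,\Lambda^1)&(1,\det)&(0,\det)\\
N=3&(0,\one)&(\half,\Lambda^1)&(\half,\det)&\\
N=4&(0,\one)&(\half,\Lambda^1)&(\half,\Lambda^3)&(0,\det)\\
N\geq5&(0,\one)&(\half,\Lambda^1)&(\half,\Lambda^3)&
\end{array}
\]
\item The spaces $H^1(K(N),\Omega^1)$ and $H^1(K(N),\hQ)$ are one-dimensional, and are generated by $\cA$ and $\cS$.
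\item If $N\geq3$, then $H^1(K(N),\cQ)=0$.
\end{enumerate}
\end{thm}

The same proof applies with complex coefficients and $\lambda\in\bbC$, and gives no further classes. On $\rS^{1|N}$, let $K_+(N)$ be the subgroup defined by $\det O_\Phi=1$. It does not distinguish $\cF_\lambda(\one)$ from $\cF_\lambda(\det)$, and we call both $\cF_\lambda$.

\begin{cor}\label{CorDensities}
For $N\geq1$,
\[
\dim H^1(K_+(N),\cF_\lambda)=\begin{cases}
2&\text{if }\lambda=0\text{ and }N\in\{2,4\},\\
1&\text{if }\lambda=0\text{ and }N\notin\{2,4\},\\
1&\text{if }(N,\lambda)=(1,\half),\ (1,\frac32),\ (2,1)\text{ or }(3,\half),\\
0&\text{otherwise.}
\end{cases}
\]
\end{cor}

\begin{rmk}
The case $N=1$ is \cite[Theorem 3.10]{MD}, where half-densities are understood to transform with $D\psi$. The case $N=2$ answers the questions raised in \cite[Section 7]{MD}. The third assertion of Theorem \ref{ThmH1} shows that, for $N\geq3$, no construction at all can produce a nontrivial cocycle with values in quadratic differentials.
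\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cartan formula on $\bbR^{1|N}$}\label{CartanSection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A two-point function}

For a local contactomorphism $\Phi$, put $u=E^{-1/2}$, $Z=u\,(1,\varphi,\psi)$, and
\begin{equation}\label{F}
F(t_1,t_2)=\omega(Z(t_1),Z(t_2))-[t_1,t_2]=u(t_1)u(t_2)\,\Phi^*[t_1,t_2]-[t_1,t_2].
\end{equation}

\begin{lem}\label{LemF}
For every point $t$ and every even tangent vector $v$ at $t$,
\[
F(t,t+sv)=-\frac{s^3}2\,\big(\alpha\,\cS(\Phi)\big)(v)+O(s^4),
\]
the sum $t+sv$ being taken in the coordinates $(x,\xi)$.
\end{lem}

\begin{proof}
Write $\alpha,\beta$ for $\alpha(v),\beta(v)$. Since $\beta\cdot\beta=0$, these quantities are constant along the line $t+sv$. Hence the derivative in $s$, denoted by a dot, is $\nabla$. Moreover $[t,t+sv]=s\alpha$.

Let $G(s)=[\Phi(t),\Phi(t+sv)]=\varphi(s)-\varphi(0)+\psi(0)\cdot\psi(s)$. The contact condition $\dot\varphi+\psi\cdot\dot\psi=\alpha E$ gives
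\[
\dot G(s)=\alpha E(s)-\big(\psi(s)-\psi(0)\big)\cdot\dot\psi(s)
=\alpha E(s)-\frac{s^2}2\,\dot\psi\cdot\ddot\psi+O(s^3),
\]
where we used $\dot\psi\cdot\dot\psi=0$ and $\ddot\psi\cdot\dot\psi=-\dot\psi\cdot\ddot\psi$. Quantities without an argument are taken at $s=0$. Therefore
\begin{align*}
G(s)&=\alpha\Big(sE+\frac{s^2}2\dot E+\frac{s^3}6\ddot E\Big)-\frac{s^3}6\,\dot\psi\cdot\ddot\psi+O(s^4),\\
s\alpha\sqrt{E(0)E(s)}&=\alpha\Big(sE+\frac{s^2}2\dot E+\frac{s^3}4\ddot E-\frac{s^3}8\frac{\dot E^2}{E}\Big)+O(s^4).
\end{align*}
Subtract, and divide by $\sqrt{E(0)E(s)}=E+O(s)$.
\end{proof}

Since $t$ and $v$ may depend on arbitrary parameters, the lemma says that the Taylor expansion of $F$ along the diagonal starts with the cubic form $-\half\alpha\,\cS(\Phi)$.

\subsection{Proof of Theorem \ref{ThmCartan}}

We have $t_j-t_i=(j-i)\ve v+O(\ve^2)$ and $[t_i,t_j]=(j-i)\ve\,\alpha(v)+O(\ve^2)$. As $\alpha(v)$ is invertible, Lemma \ref{LemF} yields
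\[
R_{ij}:=\frac{u(t_i)u(t_j)\,\Phi^*[t_i,t_j]}{[t_i,t_j]}
=1-\half(j-i)^2\ve^2\,\cS(\Phi)(v)+O(\ve^3).
\]
The quotient of cross-ratios in \eqref{Cartan} equals $R_{13}R_{24}/(R_{23}R_{14})$, because the factors $u(t_i)$ cancel. Since $-\half(4+4-1-9)=1$, the first assertion follows.

The quotient of cross-ratios for $\Phi\circ\Psi$ is the product of that for $\Phi$, along the curve $\Psi(t(\ve))$, and that for $\Psi$. This proves the cocycle identity on vectors with $\alpha(v)$ invertible, and such vectors determine an element of $\hQ$. Since $\cS(\gamma)=0$, the identity also shows that $\cS$ descends to $M$.

Finally, the only term of \eqref{S} with a pole is the last one. Modulo $\alpha$ we have $\nabla\psi\cdot\nabla^2\psi\equiv\beta^i\beta^j\beta^k\,D_i\psi\cdot D_kD_j\psi=E\,\beta^i\beta^j\beta^kT_{ijk}$. \qed

\medskip

For later use, we record the derivatives of $\cA$ and $\cS$ at the identity. For even~$f$,
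\begin{equation}\label{linear}
\dot\cA(X_f)=\nabla f',\qquad
\dot\cS(X_f)=\frac1{6\alpha}\nabla^2\big(\alpha f'+\beta^iD_if\big)=\frac{\nabla^3f}{6\alpha}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Euclidean, affine and projective groups}\label{GroupSection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section proves Theorem \ref{ThmGroups}. We start with an observation.

\begin{lem}\label{LemAffine}
If $\Phi$ is a contactomorphism with connected domain and $Z$ is an affine function of $t$, then $\Phi$ is a homography.
\end{lem}

\begin{proof}
Write $Z=hZ_0$ with $h$ a constant even matrix. Then $F$ is a polynomial of degree at most two. It vanishes to order three on the diagonal, so $F=0$. Thus $h$ preserves $\omega$, and $\Phi=\widehat h$.
\end{proof}

\subsection{The projective case}

The implication (c)$\Rightarrow$(a) follows from \eqref{homography}, and (b)$\Rightarrow$(d) from Theorem \ref{ThmCartan}.

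\smallskip
\noindent(a)$\Rightarrow$(b). Fix distinct real points $t_2,t_4$, and let $t_1,t_3$ vary near a third point. Invariance of the cross-ratio can be written
\[
\Phi^*[t_1,t_3]=g(t_1,t_3)\,[t_1,t_3],\qquad
g=\frac{[t_2,t_4]\;\Phi^*[t_2,t_3]\;\Phi^*[t_1,t_4]}{[t_2,t_3]\,[t_1,t_4]\;\Phi^*[t_2,t_4]} .
\]
The function $g$ is smooth across the diagonal $t_1=t_3$, so the identity extends there by continuity. The differential of $[t_1,t_3]$ in $t_3$, on the diagonal, is $\alpha$. Hence $\Phi^*\alpha=g(t,t)\alpha$, and $\Phi$ is a contactomorphism. The Cartan formula then gives $\cS(\Phi)=0$.

\smallskip
\noindent(b)$\Rightarrow$(c). By Lemma \ref{LemF}, $F$ vanishes to order four on the diagonal. Let $v,w$ be constant even vectors, and consider the coefficients of $s_2^2$ and $s_1s_2^2$ in $F(t+s_1v,t+s_2w)$. As $[t_1,t_2]$ is affine in $t_2$, their vanishing means that
\[
\omega(Z,\partial_w^2Z)=0,\qquad\omega(\partial_vZ,\partial_w^2Z)=0 .
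\]
The map $(p,t)\mapsto pZ(t)$ is a local diffeomorphism into $\bbR^{2|N}$ near $p=1$. So every even vector is of the form $pZ+\partial_vZ$, and $\partial_w^2Z=0$ by nondegeneracy of $\omega$. Thus $Z$ is affine, and Lemma \ref{LemAffine} applies.

\smallskip
\noindent(d)$\Rightarrow$(c). Let $g$ be one of the functions $1,\varphi,\psi^a$, and fix $i\neq j$. Since $D_iu=-\mu_iu$,
\[
D_jD_i(ug)=(D_jD_iu)\,g+u\,\big(D_jD_ig+\mu_iD_jg-\mu_jD_ig\big).
\]
The last bracket vanishes for $g=1$. It vanishes for $g=\psi^a$ by \eqref{DDpsi}, as $T=0$. For $g=\varphi$, Equation \eqref{contact} gives $D_jD_i\varphi=-\psi\cdot D_jD_i\psi$, so the bracket equals $-\psi\cdot(D_jD_i\psi+\mu_iD_j\psi-\mu_jD_i\psi)=0$. Hence
\begin{equation}\label{DDZ}
D_jD_i(ug)=(D_jD_iu)\,g .
\end{equation}
Since $N\geq3$, we can fix $k\notin\{i,j\}$. Apply $D_k$ to \eqref{DDZ} with $g=\psi$, and symmetrize in $j,k$. We obtain
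\[
(D_jD_iu)\,D_k\psi+(D_kD_iu)\,D_j\psi=0,
\]
and so $D_jD_iu=0$, by \eqref{contact}. Therefore $D_jD_iZ=0$ whenever $i\neq j$. Applying $D_j$ gives $D_iZ'=0$, and then $Z''=0$. As $\partial_{\xi^i}=D_i-\xi^i\partial_x$, all second partial derivatives of $Z$ vanish. We conclude by Lemma \ref{LemAffine}.

\subsection{The Euclidean and affine cases}

The cross-ratio is a product of two affine invariants, and these are quotients of Euclidean ones. So each of the conditions under consideration implies that $\Phi$ is a homography. By \eqref{homography}, a homography preserves the affine invariant iff $u$ is constant, that is, iff $\cA(\Phi)=0$. It preserves the Euclidean invariant iff $u=\pm1$, that is, iff $\cE(\Phi)=0$. This completes the proof of Theorem \ref{ThmGroups}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The nonlocal cocycles of $K(2)$ and $K(4)$}\label{NonlocalSection}
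%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Proposition \ref{ProC}.

\subsection{The function $\Sigma$}

For $N=2$, the function $\Sigma$ is the rotation angle of $O$, up to sign. For $N=4$, put $\tau_l=T_{ijk}$ when $(i,j,k,l)$ is an even permutation.

\begin{lem}
There is a function $\tau_0$ such that $D_i\tau_j+D_j\tau_i=2\delta_{ij}\tau_0$ and $D_i\tau_0=\tau_i'$.
\end{lem}

\begin{proof}
Write $D_jO=\Gamma^jO$. The matrices $\Gamma^j$ are odd and antisymmetric, and \eqref{DDpsi} gives
\[
\Gamma^j_{ik}=T_{ijk}+\delta_{ij}\mu_k-\delta_{jk}\mu_i .
\]
Applying \eqref{DD} to $O$, we find
\begin{equation}\label{MC}
D_l\Gamma^j+D_j\Gamma^l-\Gamma^j\Gamma^l-\Gamma^l\Gamma^j=2\delta_{jl}\,O'O^{-1}.
\end{equation}
The entries we need are
\[
\begin{array}{c|ccccc}
ik&12&13&14&32&42\\ \hline
\Gamma^3_{ik}&-\tau_4&-\mu_1&\tau_2&\mu_2&\tau_1\\
\Gamma^4_{ik}&\tau_3&-\tau_2&-\mu_1&-\tau_1&\mu_2
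\end{array}
\]
They give $(\Gamma^3\Gamma^4)_{12}=\mu_1\tau_1+\tau_2\mu_2=-(\Gamma^4\Gamma^3)_{12}$ and $(\Gamma^3\Gamma^3)_{12}=\tau_2\tau_1-\mu_1\mu_2=(\Gamma^4\Gamma^4)_{12}$. The $(1,2)$ entry of \eqref{MC} for $(j,l)=(3,4)$ is therefore $D_3\tau_3=D_4\tau_4$. Comparing the same entry for $j=l=3$ and for $j=l=4$ gives $D_3\tau_4+D_4\tau_3=0$. Even permutations of the indices yield the first identity, with $\tau_0=D_4\tau_4$. Finally, for fixed $j\neq i$, we have $D_i\tau_0=-D_jD_i\tau_j=D_jD_j\tau_i=\tau_i'$.
\end{proof}

By \eqref{DD}, these identities say that the $1$-form $\alpha\tau_0+\beta^i\tau_i$ is closed. The Poincar\'e lemma on $\bbR^{1|4}$ provides $\Sigma$. It is unique up to a constant, since the $D_i$ generate $\partial_x$.

\subsection{The cocycle $\cC$}

Let contactomorphisms act on functions as in $\cF_0(\det)$, that is, by $\Psi^*\Sigma=(\det O_\Psi)\,\Sigma\circ\Psi$. Then
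\begin{equation}\label{Sigma}
\Sigma(\Phi\circ\Psi)=\Psi^*\Sigma(\Phi)+\Sigma(\Psi)+\text{constant}.
\end{equation}
For $N=2$ this follows from \eqref{chain}. For $N=4$, Theorem \ref{ThmCartan} shows that $\tau$ is a cocycle for the action \eqref{tensor} with $\lambda=\half$ and $W=\Lambda^3\cong\Lambda^1\otimes\det$. By \eqref{chain}, the map $\Sigma\mapsto(D_l\Sigma)$ intertwines the two actions, and \eqref{Sigma} follows.

Let $\Phi$ commute with $\gamma$. As $\Sigma(\gamma)$ is constant, \eqref{Sigma} shows that $\gamma^*\Sigma(\Phi)-\Sigma(\Phi)$ is constant, and that changing the lift of $\Phi$ changes $\Sigma(\Phi)$ by a constant. Now $\cC(\Phi)=\Pi\,\Sigma(\Phi)$, where $\Pi=\gamma^*-1$ if $\det\sigma=1$, and $\Pi=\half(1+\gamma^*)$ if $\det\sigma=-1$. In both cases $\Pi$ kills the constants and commutes with $\gamma^*$ and with the lifts of the elements of $K$. So $\cC(\Phi)$ is well defined and $\gamma^*$-invariant, and $\cC$ is a cocycle.

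Normalize $\Sigma$ by $\Sigma(o)=0$. Then $\cC(\Phi)(o)$ is a fixed nonzero multiple of $\int_0^{2\pi}\Sigma'(x,0)\,dx$.

For $N=2$, choose $b(x)$ equal to $0$ near $x=0$ and to $2\pi$ near $x=2\pi$. Let $\Phi_b$ fix $x\in[0,2\pi]$ and rotate $\xi$ by the angle $b(x)$. It satisfies \eqref{contact}, and it defines an element of $K(2)$ equal to the identity near $o$. The integral above is $\pm2\pi$.

For $N=4$ we have $\Sigma'=D_4T_{123}$, whence \eqref{Calabi}. The first-order variation of $T_{123}$ along $X_f$ is $\half D_2D_1D_3f$. So the derivative of $\Phi\mapsto\cC(\Phi)(o)$ at the identity is a nonzero multiple of
\begin{equation}\label{I}
\cI(f)=\int_0^{2\pi}a_{1234}(x)\,dx,\qquad\text{where }f=\sum_Ja_J(x)\xi^J .
\end{equation}
Take the flow, for a small time, of a Hamiltonian supported in $0<x<2\pi$ with $\cI(f)\neq0$.

In both cases we have found a real $\Phi\in K$, equal to the identity near $o$, with $\cC(\Phi)(o)\neq0$. Hence $\cC$ is not differential. \qed

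%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification of $1$-cocycles}\label{CohomologySection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in the classical treatment of induced modules by Shapiro's lemma \cite{Fuk}, we restrict cocycles to the stabilizer of a point. The additional work is to control the elements which are flat at that point, and the topology of the stabilizer.

Let $\chi(x)$ be supported in $(-\pi,\pi)$ and equal to $1$ near $0$. A Hamiltonian supported in an interval of length less than $2\pi$ is always extended by $\gamma$-invariance. Any point $t$ can be moved to $o$ by an element of $K$, locally on $B$. Indeed, a translation in $x$ sends $t$ to a point $(0,\eta)$, and the time-one flow of $2\chi\,\eta\cdot\xi$ sends this point to $o$.

\subsection{The stabilizer of a point}

Let $P\subset K$ be the stabilizer of $o$. We lift its elements so that they fix $o\in\bbR^{1|N}$. Give $x$ weight $2$ and each $\xi^i$ weight $1$. A function has weight $\geq w$ if all monomials of its Taylor series at $o$ do. By \eqref{contact}, the group $P$ preserves this filtration.

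For $w\geq3$, let $P_w\subset P$ be defined by requiring that $\varphi-x$ have weight $\geq w$ and $\psi-\xi$ weight $\geq w-1$. Equivalently, $\Phi^*-1$ raises weights by at least $w-2$, so $P_w$ is normal in $P$. Its Lie superalgebra is the space $\fp_w$ of real Hamiltonians of weight $\geq w$. The group $P_3$ is the kernel of the map
\[
P\to G_0=\bbR_{>0}\times\rO(N),\qquad\Phi\mapsto(E_\Phi(o),O_\Phi(o)).
\]
For real $\Phi\in P_w$, the matrix $O_0(x)=O_\Phi(x,0)$ satisfies $O_0(x+2\pi)=\sigma O_0(x)\sigma$ and $O_0(0)=\Id$. Its restriction to $[0,2\pi]$ is thus a loop, whose class we denote by $n(\Phi)\in\pi_1(\SO(N))$. By \eqref{chain}, $n$ is a homomorphism. It extends to families, as a locally constant function on $B$.

Let $V$ be a finite-dimensional super vector space. We consider homomorphisms $z:P_w\to(V,+)$, always assumed compatible with changes of parameters. For homogeneous $f\in\fp_w$, take $\epsilon=\eta_1$ if $f$ is odd and $\epsilon=\eta_1\eta_2$ if $f$ is even, the $\eta_i$ being odd parameters. Then $z(\Id+\epsilon X_f)$ vanishes when one of these parameters does. So it can be written $\epsilon\,\dot z(f)$, with $\dot z(f)\in V$.

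\begin{lem}\label{LemHom}
The map $\dot z:\fp_w\to V$ is linear and vanishes on $\{\fp_w,\fp_w\}$. If $\dot z=0$, then $z=0$ for $N\neq2$, while for $N=2$ one has $z(\Phi)=n(\Phi)\,v$ for some $v\in V$.
\end{lem}

\begin{proof}
By substitution of parameters, $z(\Id+\epsilon X_f)=\epsilon\,\dot z(f)$ holds for any nonconstant monomial $\epsilon$ in odd parameters which has the parity of $f$. Linearity follows from the additivity of $z$ and from rescaling $\epsilon$. The group commutator of $\Id+\epsilon X_f$ and $\Id+\epsilon'X_g$ is $\Id\pm\epsilon\epsilon'X_{\{f,g\}}$, so $\dot z$ kills brackets.

Suppose now that $\dot z=0$. We first show that $z$ is locally constant on every family $\Phi\in P_w(B)$. Let $Y$ be a coordinate vector field on $B$, and $\epsilon$ a new parameter as above, of the parity of $Y$. Displacing the parameters by $\epsilon Y$ replaces $\Phi$ by $(\Id+\epsilon X)\circ\Phi$, where $X$ is a $B$-family in $\fp_w$. Hence $\epsilon\,Yz(\Phi)=z(\Id+\epsilon X)$. Give real values to the even coordinates of $B$. Then $X$ becomes a finite sum $\sum\eta^IX_{f_I}$, the $\eta^I$ being monomials in the odd coordinates and $f_I\in\fp_w$. So $\Id+\epsilon X=\prod_I(\Id+\epsilon\eta^IX_{f_I})$ is killed by $z$. Thus $Yz(\Phi)=0$, as claimed.

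Next, we show that a real $\Phi\in P_w$ with trivial $n(\Phi)$ is joined to the identity by smooth paths in $P_w$. Consider the pair $(\varphi_0,O_0)$, with $\varphi_0(x)=\varphi(x,0)$. It is an automorphism of a Euclidean vector bundle over the circle, such that $\varphi_0-x$ has weight $\geq w$ and $O_0-\Id$ has weight $\geq w-2$. Since the loop $O_0$ is contractible, the pair is joined to the identity by a smooth path of such automorphisms. The velocity of this path is induced by a time-dependent Hamiltonian $a_s(x)+b_{s,ij}(x)\xi^i\xi^j\in\fp_w$. Composing $\Phi$ with the inverse of the flow of this Hamiltonian, we may assume $\varphi_0=x$ and $O_0=\Id$.

Then $\Phi^*$ is a unipotent automorphism of the algebra of functions. Its powers $\Phi^s$, $s\in\bbR$, are automorphisms depending polynomially on $s$. The equations defining $P_w$ are polynomial in $s$ and hold for integer $s$. Hence they hold for all $s$, and $\Phi^s$ is the required path.

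It follows that $z$ factors through $n$. The group $\pi_1(\SO(N))$ is finite for $N\neq2$. For $N=2$ it is $\bbZ$, generated by $n(\Phi_b)$.
\end{proof}

\begin{lem}\label{LemFlat}
Let $w\geq3$ and $w'=4w+N$. If $N\neq4$, then $\fp_{w'}\subset\{\fp_w,\fp_w\}$. If $N=4$, then $\fp_{w'}\cap\ker\cI\subset\{\fp_w,\fp_w\}$, with $\cI$ as in \eqref{I}.
\end{lem}

\begin{proof}
Let $f=\sum a_J\xi^J\in\fp_{w'}$. Each $a_J$ is divisible by $x^{2w}$ near $0$. Using a partition of unity, write $a_J\xi^J$ as the sum of two Hamiltonians, supported in $(-\pi,\pi)$ and in $(0,2\pi)$. Each of them has the form $x^wb\,\xi^J$, with $b$ divisible by $x^w$. Let $\kappa$ be supported in the same interval and equal to $1$ near the support of $b$. All the Hamiltonians bracketed below lie in $\fp_w$.

By \eqref{bracket},
\[
\{\kappa x^w,\,xb\,\xi^J\}-\{\kappa x^{w+1},\,b\,\xi^J\}=\Big(2-\frac{|J|}2\Big)x^wb\,\xi^J .
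\]
This settles the terms with $|J|\neq4$. If $J=\{i,j,k,l\}$ and $N\geq5$, fix $m\notin J$ and use
\[
\{\kappa x^w\xi^i\xi^j\xi^m,\,b\,\xi^k\xi^l\xi^m\}=\pm\half\,x^wb\,\xi^J .
\]
There remains the case $|J|=N=4$, with $\cI(f)=0$. Then $h(x)=\int_0^xa_J$ satisfies $h(x+2\pi)=(\det\sigma)h(x)$, and is divisible by $x^{2w}$ near $0$. Decompose $h$, instead of $a_J$, into two pieces $x^wb$. The identity $\{\kappa x^w,\,b\,\xi^J\}=(x^wb)'\xi^J$ shows that $a_J\xi^J=h'\xi^J$ is a sum of brackets.
\end{proof}

\subsection{Proof of Theorem \ref{ThmLocal}}

Let $V$ be the fibre of $\cM$ at $o$, and let $\rho(\Psi)$ be the action of $\Psi^*$ on $V$, for $\Psi\in P$. Put $z(\Phi)=c(\Phi)(o)$ for $\Phi\in P$, so that
\begin{equation}\label{z}
z(\Phi\circ\Psi)=\rho(\Psi)z(\Phi)+z(\Psi).
\end{equation}
Choose $w$ such that $P_w$ acts trivially on $V$. Then $z$ is a homomorphism on $P_w$, and \eqref{z} gives
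\begin{equation}\label{conj}
z(\Psi^{-1}\circ\Phi\circ\Psi)=\rho(\Psi)z(\Phi)\qquad(\Phi\in P_w,\ \Psi\in P).
\end{equation}

If $N\neq2,4$, Lemmas \ref{LemHom} and \ref{LemFlat} show that $z$ vanishes on $P_{w'}$.

If $N=2$ or $4$, let $z_\cC(\Phi)=\cC(\Phi)(o)$. We claim that $z=z_\cC\,v$ on $P_{w'}$, for some $v\in V$. For $N=2$, the two lemmas show that both $z$ and $z_\cC$ are multiples of $n$ on $P_{w'}$, and $z_\cC(\Phi_b)\neq0$. For $N=4$, they show that $\dot z$ is a multiple of $\cI$ on $\fp_{w'}$, while $\dot z_\cC$ is a nonzero multiple of $\cI$. We choose $v$ so that $z-z_\cC v$ has zero derivative on $\fp_{w'}$, and apply Lemma \ref{LemHom} to it. This proves the claim.

Now write \eqref{conj} for $z$ and for $z_\cC$, with a real $\Phi\in P_{w'}$ such that $z_\cC(\Phi)\neq0$. We get $\rho(\Psi)v=(\det O_\Psi)v$ for all $\Psi\in P$. By transitivity, $v$ extends to an equivariant bundle map $\iota:\cF_0(\det)\to\cM$. Replacing $c$ by $c-\iota\circ\cC$, we may again assume that $z$ vanishes on $P_{w'}$.

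Such a cocycle is differential. Indeed, suppose that $\Phi_1$ and $\Phi_2$ agree at $t$ to a sufficiently high order, depending only on $w'$. Choose $g\in K$ with $g(o)=t$. Then $\Phi_2\circ g=\Phi_1\circ g\circ p$ with $p\in P_{w'}$, so $c(\Phi_2\circ g)(o)=c(\Phi_1\circ g)(o)$. As $c(\Phi_i\circ g)=g^*c(\Phi_i)+c(g)$, it follows that $c(\Phi_2)(t)=c(\Phi_1)(t)$.

For uniqueness, suppose that $\iota\circ\cC$ is differential. Evaluating it on the element found at the end of Section \ref{NonlocalSection} shows that $\iota$ vanishes at $o$, hence everywhere. \qed

\subsection{Differential cocycles}

\begin{lem}\label{LemShapiro}
If the restriction $z$ of a cocycle $c$ is a coboundary of $P$, then $c$ is a coboundary.
\end{lem}

\begin{proof}
Every vector of $V$ is the value at $o$ of a section. Subtracting a coboundary, we may thus assume $z=0$. For a point $t$, choose $g\in K$ with $g(t)=o$, and put $s(t)=c(g)(t)$. Another choice has the form $p\circ g$ with $p\in P$, and gives the same value because $c(p)(o)=0$. Taking for $t$ the inclusions of small open subsets of $M$, we obtain a global real section $s$. If $g(\Phi(t))=o$, then
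\[
s(t)=c(g\circ\Phi)(t)=(\Phi^*s)(t)+c(\Phi)(t).
\]
So $c$ is the coboundary of $-s$.
\end{proof}

Call a monomial \emph{primitive} if it is one of
\begin{equation}\label{primitive}
x^{2-j}\xi^J\ \text{ with }|J|=j=\min(N,1),\qquad
x^{3-j}\xi^J\ \text{ with }|J|=j=\min(N,3).
\end{equation}

\begin{lem}\label{LemGen}
Every monomial of weight $\geq3$ which is not primitive is a multiple of the bracket of two monomials of weight $\geq3$.
\end{lem}

\begin{proof}
For $N=0$, use $\{x^2,x^m\}=(m-2)x^{m+1}$ with $m\geq3$. Let $N\geq1$. The monomials of weight $3$ are primitive, so consider $x^m\xi^J$ of weight $\geq4$. By \eqref{bracket}, for fixed $i$,
\[
\begin{array}{ll}
\{x\xi^i,\,x^{m-1}\xi^i\xi^J\}=-\half\,x^m\xi^J&\text{if }i\notin J\text{ and }m\geq1,\\[4pt]
\{x\xi^i,\,x^m\xi^{J\setminus i}\}=\pm\half\,(m+|J|-3)\,x^m\xi^J&\text{if }i\in J.
\end{array}
\]
If $m=0$, then $|J|\geq4$ and the second formula applies. If $m\geq1$, the first one applies unless $|J|=N$. In that case the second one applies unless $m=3-N$. The remaining monomials are $x^2\xi^1$ for $N=1$ and $x\xi^1\xi^2$ for $N=2$, and these are primitive.
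\end{proof}

\subsection{Proof of Theorem \ref{ThmH1}}

Let $\cM=\cF_\lambda(W)$ with $W$ irreducible. The action of $P$ on the fibre $V$ factors through $G_0$; we denote this representation of $G_0$ by $(\lambda,W)$. Coboundaries are differential. So, by Theorem \ref{ThmLocal}, $H^1(K,\cM)$ is the direct sum of the space of classes of differential cocycles and of a line spanned by $\cC$. The line is present exactly when $N\in\{2,4\}$ and $(\lambda,W)=(0,\det)$.

\smallskip
\noindent\emph{Upper bound.} Let $c$ be differential. Then $z$ is a homomorphism on $P_3$ which vanishes on $P_{w'}$ for some $w'$. Its derivative $\dot z$ kills brackets and $\fp_{w'}$. Apply Lemma \ref{LemGen} to the monomials of weight less than $w'$, after multiplying the two factors of each bracket by $\chi$. It shows that $\dot z(f)$ depends only on the Taylor coefficients of $f$ along the primitive monomials. Let $L$ be the space of these coefficients.

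The flows of $\chi x$ and $\chi\xi^i\xi^j$, and the reflection $r:\xi^1\mapsto-\xi^1$, belong to $P$ and are linear near $o$. Their products give local sections of $P\to G_0$ near every element of $G_0$. Conjugation by such a product $\Psi$ replaces a Hamiltonian $f$ by $E_\Psi^{-1}f\circ\Psi$. Hence the coefficients of the monomials $x^m\xi^J$, with $|J|=j$, transform according to $(m+j/2-1,\Lambda^j)$. By \eqref{primitive}, $L$ is the direct sum of the two representations listed under $\rA$ and $\rS$ in the table. They are nontrivial and absolutely irreducible. They are also inequivalent: their weights $\lambda$ differ for $N\leq2$, their dimensions differ for $N=3$ and $N\geq5$, and for $N=4$ the trace of $r$ is $2$ on $\Lambda^1$ and $-2$ on $\Lambda^3$. By \eqref{conj},
\[
\dot z\in\Hom_{G_0}(L,V).
\]
This space is one-dimensional if $V$ is one of the two summands of $L$, and zero otherwise.

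Suppose that $\dot z=0$. Then $z$ vanishes on $P_3$ by Lemma \ref{LemHom}; for $N=2$ we use here that $\Phi_b\in P_{w'}$. So $z$ comes from a smooth cocycle of the Lie group $G_0$. If $\lambda\neq0$, a central element of $G_0$ acts on $V$ by a scalar different from $1$, and this cocycle is a coboundary. If $\lambda=0$, averaging allows us to assume that it vanishes on $\rO(N)$. It is then a homomorphism from $\bbR_{>0}$ to the $\rO(N)$-invariants of $W$. Thus it vanishes unless $W=\one$, in which case it is a multiple of $\log E$.

By Lemma \ref{LemShapiro}, the differential classes therefore form a space of dimension at most one in the cases listed under $\cE$, $\rA$ and $\rS$, and vanish in all other cases.

\smallskip
\noindent\emph{Lower bound.} The restriction $z$ of a coboundary vanishes on $P_3$. By \eqref{linear}, the derivatives $\dot z$ attached to $\rA$ and $\rS$ are, up to nonzero factors, the projections onto the two summands of $L$. So these cocycles are nontrivial. For $(\lambda,W)=(0,\one)$, the restriction of a coboundary vanishes on all of $P$, whereas that of $\cE$ does not. This proves the first assertion.

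\smallskip
\noindent\emph{Differentials.} For an exact sequence $0\to\cM'\to\cM\to\cM''\to0$ of natural modules, the sequence $H^1(K,\cM')\to H^1(K,\cM)\to H^1(K,\cM'')$ is exact. So $\dim H^1$ of each of $\Omega^1$, $\cQ$ and $\hQ$ is at most the sum of the corresponding dimensions for its quotients \eqref{quotients}. By the table, only the leading quotient contributes for $\Omega^1$ and for $\hQ$. No quotient of $\cQ$ contributes when $N\geq3$. Finally, $\cA$ and $\cS$ are nontrivial because their leading parts are. \qed

\subsection{Proof of Corollary \ref{CorDensities}}

The group $K(N)$ is the semidirect product of $K_+(N)$ by $\{\Id,r\}$. The reflection $r$ acts as an involution on the cocycles and on the coboundaries of $K_+(N)$ with values in $\cF_\lambda$. The two eigenspaces consist of the restrictions of those cocycles of $K(N)$ which vanish at $r$ and take values in $\cF_\lambda(\one)$ and in $\cF_\lambda(\det)$ respectively. Every class of $K(N)$ has such a representative, since $r$ has finite order. Hence
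\[
H^1(K_+(N),\cF_\lambda)\cong H^1(K(N),\cF_\lambda(\one))\oplus H^1(K(N),\cF_\lambda(\det)),
\]
and the result is read off from the table. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and outlook}\label{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The correspondence between groups, even invariants and cocycles found in \cite{MD} persists for all $N$. Two changes occur at $N=3$. The Schwarzian acquires a pole along the contact distribution, which no other choice of cocycle avoids. The Euclidean and affine groups are no longer the kernels of $\cE$ and $\cA$ alone, but their intersections with the kernel of $\cS$. The three geometries account for all the differential classes with irreducible tensor coefficients, and the only other classes are the nonlocal ones at $N=2$ and $N=4$.

The table of Theorem \ref{ThmH1} also reflects the bound $N\leq4$ of superconformal field theory \cite{Sch}. The Berezin integral pairs the Hamiltonians with $\cF_{2-N/2}(\det)$, and this module has nonzero first cohomology exactly when $N\leq4$. The generator is $\rS$ for $N\leq3$, and $\cC$ for $N=4$.

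Our results concern degree one only. The question asked in \cite{MD}, of expressing the Bott--Thurston cocycles as cup products, is not treated here. It would be interesting to know whether the classes $\cC$ play a part in its solution.

\begin{thebibliography}{99}

\bibitem{AB} B.~Agrebaoui and N.~Ben Fraj, \emph{On the cohomology of the Lie superalgebra of contact vector fields on $S^{1|1}$}, Bull. Soc. Roy. Sci. Li\`ege \textbf{72} (2004), 365--375.

\bibitem{AH} B.~Agrebaoui and R.~Hattab, \emph{$1$-cocycles on the group of contactomorphisms on the supercircle $S^{1|3}$ generalizing the Schwarzian derivative}, Czechoslovak Math. J. \textbf{66} (2016), 1143--1163.

\bibitem{Bas} O.~Basdouri, \emph{Cohomology of orthosymplectic contactomorphisms acting on $\lambda$-densities on the $1|n$-supercircle}, Extracta Math., published online (2026).

\bibitem{BBO} M.~Ben Ammar, N.~Ben Fraj and S.~Omri, \emph{The binary invariant differential operators on weighted densities on the superspace $\bbR^{1|n}$ and cohomology}, arXiv:0912.5070.

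\bibitem{Coh} J.~D.~Cohn, \emph{$N=2$ super-Riemann surfaces}, Nuclear Phys. B \textbf{284} (1987), 349--364.

\bibitem{DM} P.~Deligne and J.~W.~Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in Quantum Fields and Strings: A Course for Mathematicians, Vol.~1, Amer. Math. Soc., 1999.

\bibitem{Fox} D.~J.~F.~Fox, \emph{Contact Schwarzian derivatives}, arXiv:math/0405369.

\bibitem{Fri} D.~Friedan, \emph{Notes on string theory and two dimensional conformal field theory}, in Unified String Theories, World Scientific, 1986.

\bibitem{Fuk} D.~B.~Fuks, \emph{Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, 1986.

\bibitem{GLS} P.~Grozman, D.~Leites and I.~Shchepochkina, \emph{Lie superalgebras of string theories}, arXiv:hep-th/9702120.

\bibitem{KK1} N.~Kozyrev and S.~Krivonos, \emph{Generalized Schwarzians}, arXiv:2211.14021.

\bibitem{KK2} N.~Kozyrev and S.~Krivonos, \emph{$\mathcal N=4$ supersymmetric Schwarzian with $D(1,2;\alpha)$ symmetry}, Phys. Rev. D \textbf{105} (2022), 085010.

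\bibitem{Man} Yu.~I.~Manin, \emph{Topics in Noncommutative Geometry}, Princeton University Press, 1991.

\bibitem{MD} J.-P.~Michel and C.~Duval, \emph{On the projective geometry of the supercircle: a unified construction of the super cross-ratio and Schwarzian derivative}, arXiv:0710.1544.

\bibitem{OT} V.~Ovsienko and S.~Tabachnikov, \emph{Projective Differential Geometry Old and New}, Cambridge University Press, 2005.

\bibitem{Rad} A.~O.~Radul, \emph{Superstring Schwarz derivative and the Bott cocycle}, in Integrable and Superintegrable Systems, World Scientific, 1990.

\bibitem{Sch} K.~Schoutens, \emph{$O(N)$-extended superconformal field theory in superspace}, Nuclear Phys. B \textbf{295} (1988), 634--652.

\end{thebibliography}

\end{document}
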